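\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Small Heights in Almost Galois Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of Smyth asks how small the non-zero Weil height of a generator of a Galois number field can be. We consider two extensions of this problem, in which radicals are excluded and the method of Amoroso and Masser still applies, and we prove that in both there is no positive lower bound. For every $m>2$ there are units of arbitrarily small height and of degree $d$ whose Galois closure has degree at most $d^m$ and all of whose powers have degree $d$. Moreover, every number field lies in a Galois number field generated by three units of arbitrarily small height, and also by their $k$-th powers for every $k\geq 1$. Both thresholds are optimal for products of conjugates of a unit with symmetric Galois group. The original problem remains open.
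\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $\alpha$ be a non-zero algebraic number that is not a root of unity. Let $h(\alpha)$ be its absolute logarithmic Weil height, $d=d(\alpha)$ its degree and $D=D(\alpha)$ the degree of the Galois closure of $\Q(\alpha)$. Lehmer's conjecture predicts that $d\,h(\alpha)$ is bounded away from zero. Amoroso and David \cite{ad} proved this when $D=d$, and more generally when $\alpha$ is \emph{almost Galois}, that is when $D\leq d^m$ for some fixed $m$.

In the Galois case much more is true: Amoroso and Masser \cite{am} showed that
\begin{align}
\label{eqn:AM}
h(\alpha)\geq c(\varepsilon)\,d^{-\varepsilon}
\end{align}
for every $\varepsilon>0$. Smyth asked how small $h(\alpha)$ can be in this case (see the introduction of \cite{am}), and it is not known whether there is a positive lower bound. One exists for abelian extensions \cite{adv}, and Jha and Thangadurai \cite[Theorem G]{jt} have recently obtained one under a hypothesis on the different. When the Galois group is $S_n$ and $\alpha$ is a product of conjugates of a unit of degree $n$, Amoroso \cite{amoroso} proved that $h(\alpha)$ even tends to infinity with $n$; see \cite{jenvrin} for alternating groups.

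It is natural to pose Smyth's problem for almost Galois numbers, and for tuples that generate a Galois extension. In both cases radicals have to be excluded. Indeed, the number $2^{1/n}$ satisfies $D\leq d^2$, and for distinct odd primes $p,q$ the pair $(2^{1/p}\zeta_q,3^{1/q}\zeta_p)$ generates a Galois extension of $\Q$. Extending the terminology of \cite{jt}, we call a tuple $(u_1,\dots,u_r)$ of non-zero algebraic numbers \emph{power-stable} if
\begin{align*}
\Q(u_1^k,\dots,u_r^k)=\Q(u_1,\dots,u_r)\qquad\text{for every }k\geq 1.
\end{align*}
The bound \eqref{eqn:AM} remains true for power-stable almost Galois numbers, and it has an analogue for power-stable tuples (see Remark \ref{rem:AM}).

We prove that in neither setting can $d^{-\varepsilon}$ be replaced by a constant.

\begin{thm}
\label{thm:almost}
For every real number $m>2$ there are infinitely many power-stable units $\alpha$ such that, writing $d=d(\alpha)$, we have
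\begin{align*}
D(\alpha)\leq d^m\qquad\text{and}\qquad 0<h(\alpha)\leq 6\left(\frac{\log\log d}{\log d}\right)^{\frac12-\frac1m}.
\end{align*}
\end{thm}

\begin{thm}
\label{thm:tuples}
Let $r\geq 3$ be an integer.
\begin{enumerate}[(1)]
\item Let $n>1$ be an odd $r$-th power. The splitting field of $X^n-X-1$ is generated by a power-stable tuple of $r$ multiplicatively independent units, which are conjugate to each other and have height at most $n^{\frac1r-\frac12}$.
\item Let $K$ be a number field. There are a constant $C=C(K,r)$ and infinitely many Galois number fields $L\supseteq K$, each generated by a power-stable tuple of multiplicatively independent units $u_1,\dots,u_r$ with
\begin{align*}
h(u_j)\leq C\left(\frac{\log\log [L:\Q]}{\log [L:\Q]}\right)^{\frac12-\frac1r}\qquad\text{for }j=1,\dots,r.
\end{align*}
\end{enumerate}
\end{thm}

Our numbers are products of roots of trinomials of degree $n$. The logarithms of the absolute values of these roots have size about $1/n$ in mean square, and the Galois group permutes them at random. A product with exponents of size $t$ can have degree about $t^n$, but because of cancellation its height is only about $t/\sqrt n$. This relation between degree and height is optimal up to a constant factor:

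\begin{thm}
\label{thm:sharp}
Let $n$ be a positive integer and let $t\geq 4$ be a real number with $t^n\leq n!$. Let $\theta$ be a unit of degree $n$ whose Galois closure has group $S_n$, and let $U$ be the multiplicative group generated by the conjugates of $\theta$.
\begin{enumerate}[(1)]
\item Every $\alpha\in U$ with $d(\alpha)\geq t^n$ satisfies $h(\alpha)\geq t/(100\sqrt n)$.
\item If $\theta^n=\theta+1$, there is a power-stable $\alpha\in U$ with $d(\alpha)\geq t^n$ and $h(\alpha)\leq 6t/\sqrt n$.
\end{enumerate}
\end{thm}

The closest earlier result is that of \cite{amoroso}, which concerns lower bounds in the extreme case $d(\alpha)=n!$.

We do not solve Smyth's original problem, which corresponds to $m=1$ or $r=1$, and we also leave open the cases $1<m\leq 2$ and $r=2$. Theorem \ref{thm:sharp} shows that the groups $U$ contain no counterexample in these cases (see Remark \ref{rem:threshold}).

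\subsection{Notation}

We regard algebraic numbers as complex numbers, and we denote by $\zeta_n$ a primitive $n$-th root of unity. If $u$ is a unit in a Galois number field with group $G$, the product formula gives
\begin{align}
\label{eqn:height}
h(u)=\frac{1}{2\,\#G}\sum_{\sigma\in G}\bigl|\log|\sigma(u)|\bigr|.
\end{align}

We denote by $\Sym(\Theta)$ the group of permutations of a finite set $\Theta$, and by $\E$ the average over a finite set. For $c\in\R^n$ we denote by $\|c\|$ its Euclidean norm, by $\bar c$ the mean of its coordinates and by $c^\circ$ the vector $(c_i-\bar c)_i$. We let $\log^+x=\max(0,\log x)$.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the estimates that we need on the action of $S_n$ on $\R^n$ and $\Z^n$. In Section \ref{sec:general} we study the degree and the height of monomials in algebraic numbers that are permuted by a product of symmetric groups. In Section \ref{sec:trinomials} we specialise to roots of trinomials and prove the three theorems.

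\section{Group-theoretic preliminaries}
\label{sec:prelim}

Throughout this section $n\geq 2$ is an integer.

\subsection{Sums over the symmetric group}

Given $c,\lambda\in\R^n$ and $\pi\in S_n$, let
\begin{align*}
S(\pi):=\sum_{i=1}^nc_i\lambda_{\pi(i)}.
\end{align*}
The following variance computation is classical (see \cite{hoeffding}).

\begin{lem}
\label{lem:second}
If $\bar c=0$, then $\E S=0$ and $\E S^2\leq\|c\|^2\|\lambda\|^2/(n-1)$.
\end{lem}
\begin{proof}
Replacing $\lambda$ by $\lambda^\circ$ does not change $S$ and does not increase $\|\lambda\|$, so we may assume that $\bar\lambda=0$. For $i\neq j$ we then have
\begin{align*}
\E\lambda_{\pi(i)}=0,\qquad \E\lambda_{\pi(i)}^2=\frac{\|\lambda\|^2}{n},\qquad \E\lambda_{\pi(i)}\lambda_{\pi(j)}=-\frac{\|\lambda\|^2}{n(n-1)}.
\end{align*}
Since $\sum_{i\neq j}c_ic_j=-\|c\|^2$, expanding the square gives the result.
\end{proof}

In the opposite direction we use the standard proof of Khintchine's inequality.

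\begin{lem}
\label{lem:first}
If $\bar\lambda=0$, then
\begin{align*}
\E|S|\geq\frac{\|c^\circ\|}{2\sqrt3}\cdot\frac1n\sum_{i=1}^n|\lambda_i|.
\end{align*}
\end{lem}
\begin{proof}
We may assume that $c_1\leq\dots\leq c_n$ and $c^\circ\neq0$. For $1\leq i\leq n/2$ let $i'=n+1-i$ and $b_i=c_{i'}-c_i$. The number $\mu=c_{\lceil n/2\rceil}$ lies between $c_i$ and $c_{i'}$, so $b_i^2\geq(c_i-\mu)^2+(c_{i'}-\mu)^2$. Hence
\begin{align*}
\|b\|^2\geq\sum_{i=1}^n(c_i-\mu)^2\geq\|c^\circ\|^2.
\end{align*}

Fix $\pi\in S_n$ and let $\Delta_i(\pi)=\lambda_{\pi(i')}-\lambda_{\pi(i)}$. As $\tau$ runs through the group generated by the transpositions $(i\ i')$, we have $S(\pi\tau)=S_0+Z$, where $S_0$ does not depend on $\tau$ and
\begin{align*}
Z=\frac12\sum_{i\leq n/2}\epsilon_ib_i\Delta_i(\pi)
\end{align*}
with independent and uniformly distributed signs $\epsilon_i$. Since $Z$ is symmetric, $\E|S_0+Z|\geq\E|Z|$. Moreover $\E Z^4\leq3(\E Z^2)^2$, so H\"older's inequality $\E Z^2\leq(\E|Z|)^{2/3}(\E Z^4)^{1/3}$ gives $\E|Z|\geq(\E Z^2/3)^{1/2}$. By the Cauchy--Schwarz inequality we get
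\begin{align*}
\E_\tau|S(\pi\tau)|\geq\frac{1}{2\sqrt3}\Bigl(\sum_ib_i^2\Delta_i(\pi)^2\Bigr)^{1/2}\geq\frac{1}{2\sqrt3\,\|b\|}\sum_ib_i^2|\Delta_i(\pi)|.
\end{align*}
To conclude we average over $\pi$ and use that, since $\bar\lambda=0$,
\begin{align*}
\E|\Delta_i|=\frac{1}{n(n-1)}\sum_{j,l}|\lambda_j-\lambda_l|\geq\frac{1}{n-1}\sum_j|\lambda_j|.
\end{align*}
\end{proof}

\subsection{Orbits of integer vectors}

\begin{lem}
\label{lem:orbits}
Let $t\geq4$ be a real number with $t^n\leq n!$.
\begin{enumerate}[(1)]
\item If the $S_n$-orbit of $c\in\Z^n$ has at least $t^n$ elements, then $\|c^\circ\|\geq t\sqrt n/8$.
\item There is $c\in\Z^n$ with $\bar c=0$ and $\|c\|\leq3t\sqrt n$ whose orbit has at least $t^n$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $w=\|c^\circ\|/\sqrt n$, which is positive. Every $x$ in the orbit satisfies $\sum_i(x_i-\bar c)^2=nw^2$, so
\begin{align*}
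t^ne^{-n/2}\leq\Bigl(\sum_{j\in\Z}e^{-(j-\bar c)^2/(2w^2)}\Bigr)^n\leq\bigl(1+\sqrt{2\pi}\,w\bigr)^n.
\end{align*}
Here we have bounded the sum of a unimodal function over $\Z$ by its maximum plus its integral. Since $t\geq4$, we get $w\geq t(e^{-1/2}-1/4)/\sqrt{2\pi}\geq t/8$.

(2) Let $k=\lceil et\rceil$, so that $k\leq3t$. For $1\leq i\leq n/2$ let $c_{2i}\in\{1,\dots,k\}$ be congruent to $i$ modulo $k$, and let $c_{2i-1}=-c_{2i}$. If $n$ is odd let $c_n=0$. Then $\bar c=0$ and $\|c\|\leq k\sqrt n$.

If $2k\geq n$, the coordinates of $c$ are distinct and the orbit has $n!$ elements. Otherwise every value occurs at most $\lceil n/(2k)\rceil\leq n/k$ times, so the stabiliser of $c$ has order at most $(n/k)^n$. As $n!\geq(n/e)^n$, the orbit has at least $(k/e)^n\geq t^n$ elements.
\end{proof}

\section{Symmetric sets of algebraic numbers}
\label{sec:general}

\subsection{Definitions and multiplicative relations}

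Fix integers $s\geq1$ and $n\geq4$.

\begin{defi}
Let $\Theta$ be a set of non-zero algebraic numbers, stable under conjugation over $\Q$ and partitioned into \emph{blocks} $\Theta_1,\dots,\Theta_s$ of $n$ elements each. Let $G=\Gal(\Q(\Theta)\mid\Q)$, seen as a subgroup of $\Sym(\Theta)$. We say that $\Theta$ is \emph{symmetric} if:
\begin{enumerate}[(1)]
\item the group $G$ permutes the blocks and contains $\prod_b\Sym(\Theta_b)$;
\item the quotient of any two elements of the same block is a unit.
\end{enumerate}
\end{defi}

\begin{exa}
\label{exa:selmer}
The conjugates of a unit of degree $n$ with Galois group $S_n$ form a symmetric set with one block. This applies to the roots of $X^n-X-1$: this polynomial is irreducible by Selmer \cite{selmer} and has Galois group $S_n$ by Osada \cite{osada}.
\end{exa}

For the rest of this section let $\Theta$ be a symmetric set. For $c\in\Z^\Theta$ we let
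\begin{align*}
u(c):=\prod_{\theta\in\Theta}\theta^{c(\theta)}.
\end{align*}
For $\sigma\in G$ we have $\sigma(u(c))=u(\sigma c)$, where $\sigma c=c\circ\sigma^{-1}$. We call $c$ \emph{balanced} if its sum over each block is zero. The balanced vectors form a $G$-submodule of $\Z^\Theta$, and for such a vector $u(c)$ is a unit.

For a single block the next lemma is well known (see \cite{smyth86}).

\begin{lem}
\label{lem:relations}
If $u(c)$ is a root of unity, then $c$ is constant on each block.
\end{lem}
\begin{proof}
Let $\theta\neq\theta'$ lie in the same block. Since $n\geq4$, some $3$-cycle of this block fixes $\theta$ and moves $\theta'$, so it moves $\theta/\theta'$. A $3$-cycle is a commutator in $G$, so it fixes every root of unity in $\Q(\Theta)$. Thus $\theta/\theta'$ is not a root of unity.

Now let $\tau\in G$ be the transposition of $\theta$ and $\theta'$. Then
\begin{align*}
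u(c)/\tau(u(c))=(\theta/\theta')^{c(\theta)-c(\theta')}
\end{align*}
is a root of unity, hence $c(\theta)=c(\theta')$.
\end{proof}

\begin{prop}
\label{prop:degree}
Let $c_1,\dots,c_r\in\Z^\Theta$ be balanced and let $u_j=u(c_j)$. The tuple $(u_1,\dots,u_r)$ is power-stable, and it generates the fixed field of
\begin{align*}
H=\{\sigma\in G\mid\sigma c_j=c_j\text{ for }j=1,\dots,r\}.
\end{align*}
If the $c_j$ are linearly independent, then the $u_j$ are multiplicatively independent.
\end{prop}
\begin{proof}
A balanced vector that is constant on each block is zero. By Lemma \ref{lem:relations}, the $G$-equivariant homomorphism $c\mapsto u(c)$ is then injective on balanced vectors. This proves the last assertion. It also shows that, for every $k\geq1$, an element $\sigma\in G$ fixes $u_j^k=u(kc_j)$ if and only if it fixes $c_j$. So $\Q(u_1^k,\dots,u_r^k)$ is the fixed field of $H$ for every $k$.
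\end{proof}

\subsection{Bounding the height}

Let
\begin{align*}
V(\Theta):=\max_b\sum_{\theta\in\Theta_b}(\log|\theta|)^2.
\end{align*}

\begin{prop}
\label{prop:upper}
For every balanced $c\in\Z^\Theta$ we have
\begin{align*}
h(u(c))\leq\frac{\|c\|}{2}\left(\frac{V(\Theta)}{n-1}\right)^{1/2}.
\end{align*}
\end{prop}
\begin{proof}
Fix $g\in G$ and let $\tau=(\tau_b)_b$ run through $\prod_b\Sym(\Theta_b)$. We have
\begin{align*}
\log|g\tau(u(c))|=\sum_{b=1}^sS_b(\tau_b),\qquad\text{where}\quad S_b(\tau_b)=\sum_{\theta\in\Theta_b}c(\theta)\log|g\tau_b(\theta)|.
\end{align*}
The $S_b$ are independent random variables, and they have mean zero by Lemma \ref{lem:second}. Since $g(\Theta_b)$ is a block, the same lemma gives
\begin{align*}
\E_\tau\bigl(\log|g\tau(u(c))|\bigr)^2=\sum_b\E S_b^2\leq\frac{\|c\|^2\,V(\Theta)}{n-1}.
\end{align*}
We average over $g$ and apply the Cauchy--Schwarz inequality to \eqref{eqn:height}.
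\end{proof}

\begin{prop}
\label{prop:lower}
Assume that $\Theta$ has a single block and consists of units. For every $c\in\Z^\Theta$ we have $h(u(c))\geq 2\|c^\circ\|/(25n)$.
\end{prop}
\begin{proof}
The numbers $\log|\theta|$ for $\theta\in\Theta$ have sum zero. By \eqref{eqn:height} and Lemma \ref{lem:first}, for any $\theta\in\Theta$ we have
\begin{align*}
h(u(c))\geq\frac{\|c^\circ\|}{2\sqrt3}\,h(\theta).
\end{align*}
By Lemma \ref{lem:relations}, the number $\theta^{-1}$ is not a conjugate of $\theta$. Smyth's theorem \cite{smyth71} states that such an algebraic integer satisfies $n\,h(\theta)\geq\log(1.3247\ldots)>0.28$. As $0.28/(2\sqrt3)>2/25$, we conclude.
\end{proof}

\section{Trinomials}
\label{sec:trinomials}

For an integer $n\geq4$ and $a\in\C^\times$ we let
\begin{align*}
f_a:=X^n+aX+a.
\end{align*}
To use Proposition \ref{prop:upper} we need to control both the absolute values of the roots of $f_a$ and its Galois group.

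\subsection{The roots}

The roots of $f_a$ close to $-1$ can be further from the unit circle than the others. The following lemma shows that they do not affect the order of magnitude of the mean square.

\begin{lem}
\label{lem:roots}
Counting the roots $\theta$ of $f_a$ with multiplicity, we have
\begin{align*}
\sum_\theta(\log|\theta|)^2\leq\frac{8|a|^{-1/2}+2(\log^+|2a|)^2}{n}.
\end{align*}
In particular, for $a=-1$ the sum is at most $9/n$.
\end{lem}
\begin{proof}
If $|\theta|>1$, then $|\theta|^n=|a(\theta+1)|\leq|2a||\theta|$. So the roots outside the unit circle contribute at most
\begin{align*}
\frac{n(\log^+|2a|)^2}{(n-1)^2}\leq\frac{2(\log^+|2a|)^2}{n}.
\end{align*}

Now let $y_\theta=n\log^+(1/|\theta|)$. Let $x>0$, let $R=e^{-x/n}$ and let $\nu$ be the Haar probability measure on the unit circle. We have $f_a(Rz)/f_a(0)=1+Rz+a^{-1}e^{-x}z^n$, and $\int\log|1+Rz|\,d\nu=0$. By Jensen's formula and the inequality $\log(1+y)\leq\sqrt y$ we get
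\begin{align*}
\frac1n\sum_\theta\max(y_\theta-x,0)&\leq\int\log\left(1+\frac{|a|^{-1}e^{-x}}{|1+Rz|}\right)d\nu\\
&\leq|a|^{-1/2}e^{-x/2}\int|1+Rz|^{-1/2}\,d\nu.
\end{align*}
The last integral is at most $2$, because $|1+Re^{i\varphi}|\geq|\sin\varphi|$ and $\sin\varphi\geq2\varphi/\pi$ on $[0,\pi/2]$. Integrating over $x>0$ gives
\begin{align*}
\frac{1}{2n}\sum_\theta y_\theta^2\leq4|a|^{-1/2},
\end{align*}
so the roots inside the unit circle contribute at most $8|a|^{-1/2}/n$.
\end{proof}

If $\Theta$ is the set of roots of $f_{-1}=X^n-X-1$, then by Lemma \ref{lem:roots} and Proposition \ref{prop:upper} every balanced $c$ satisfies
\begin{align}
\label{eqn:selmer}
h(u(c))\leq\frac{3\|c\|}{2\sqrt{n(n-1)}}\leq\frac{2\|c\|}{n}.
\end{align}

\subsection{The Galois group}

We use the usual method of prescribing a Galois group by local conditions. The point is that the size of the coefficient can be bounded independently of $n$.

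\begin{prop}
\label{prop:galois}
Let $K$ be a Galois extension of $\Q$ of degree $s$. There is a constant $C_K$ such that, for infinitely many primes $n$, there is a symmetric set $\Theta$ with $s$ blocks of $n$ elements satisfying
\begin{align*}
K\subseteq\Q(\Theta),\qquad[\Q(\Theta):\Q]=s\,(n!)^s,\qquad V(\Theta)\leq C_K/n.
\end{align*}
\end{prop}
\begin{proof}
Let $\Gal(K\mid\Q)=\{g_1,\dots,g_s\}$. Fix distinct odd primes $p$ and $q$ that split completely in $K$, and a prime $\q$ of $K$ above $q$. Let $n\geq5$ be any prime congruent to $2$ modulo $q$. As $n$ is odd, the discriminant of $f_a$ is
\begin{align}
\label{eqn:disc}
\pm a^{n-1}\bigl(n^n+(n-1)^{n-1}a\bigr).
\end{align}
Since $q\nmid n(n-1)$, there is an integer $a_0$, necessarily prime to $q$, with $n^n+(n-1)^{n-1}a_0\equiv q\pmod{q^2}$. By the Chinese remainder theorem, there is $a\in\mathcal O_K$ such that
\begin{align*}
a\equiv p\pmod{p^2},\qquad a\equiv a_0\pmod{\q^2},\qquad a\equiv-a_0\pmod{\q'}
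\end{align*}
for all primes $\q'\neq\q$ above $q$. We take $a$ in a fixed set of representatives for $\mathcal O_K/p^2q^2\mathcal O_K$, so that only finitely many values of $a$ occur as $n$ varies.

Let $a_b=g_b(a)$, let $\Theta_b$ be the set of roots of $f_{a_b}$ and let $\Theta=\bigcup_b\Theta_b$ and $L=\Q(\Theta)$. Each $f_{a_b}$ is irreducible over $K$ by Eisenstein's criterion. The $a_b$ are distinct, as one sees by reducing modulo the primes above $q$, and every $\theta\in\Theta_b$ satisfies
\begin{align*}
a_b=-\theta^n/(\theta+1).
\end{align*}
It follows that the $\Theta_b$ are disjoint, that they are permuted by $\Gal(L\mid\Q)$ and that $K\subseteq L$. Moreover $\theta+1$ is a unit, because $f_{a_b}(-1)=-1$. Hence $(\theta/\theta')^n=(\theta+1)/(\theta'+1)$ is a unit for all $\theta,\theta'\in\Theta_b$, and so is $\theta/\theta'$.

We claim that $\Gal(L\mid K)=\prod_b\Sym(\Theta_b)$. Fix $b$ and let $I\subseteq\Gal(L\mid K)$ be an inertia group above $g_b(\q)$. By \eqref{eqn:disc}, for $b'\neq b$ the discriminant of $f_{a_{b'}}$ is a unit at $g_b(\q)$, so $I$ acts trivially on $\Theta_{b'}$. The discriminant of $f_{a_b}$ has valuation $1$, so $I$ acts non-trivially on $\Theta_b$. Since
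\begin{align*}
nf_{a_b}-Xf_{a_b}'=a_b\bigl((n-1)X+n\bigr),
\end{align*}
the reduction of $f_{a_b}$ modulo $g_b(\q)$ has one double root and all its other roots are simple. So $I$ is generated by a transposition of two elements of $\Theta_b$.

The conjugates of this transposition in $\Gal(L\mid K)$ are the edges of a graph on $\Theta_b$. The group $\Gal(L\mid K)$ acts transitively on the vertices, so all connected components have the same size. As $n$ is prime, the graph is connected. Hence these transpositions generate $\Sym(\Theta_b)$, which proves the claim.

Thus $\Theta$ is symmetric and $[L:\Q]=s\,(n!)^s$. The bound for $V(\Theta)$ follows from Lemma \ref{lem:roots}, because the $a_b$ lie in a finite subset of $\C^\times$ that does not depend on $n$.
\end{proof}

\subsection{Main theorems}

We begin with Theorem \ref{thm:sharp}, from which Theorem \ref{thm:almost} follows.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
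The assumption $4^n\leq n!$ implies that $n\geq4$. Let $\Theta$ be the set of conjugates of $\theta$, which is symmetric by Example \ref{exa:selmer}.

(1) Write $\alpha=u(c)$. The orbit of $c$ has at least $d(\alpha)\geq t^n$ elements. By Proposition \ref{prop:lower} and Lemma \ref{lem:orbits}(1) we have
\begin{align*}
h(\alpha)\geq\frac{2}{25n}\cdot\frac{t\sqrt n}{8}=\frac{t}{100\sqrt n}.
\end{align*}

(2) Let $c$ be given by Lemma \ref{lem:orbits}(2) and let $\alpha=u(c)$. By Proposition \ref{prop:degree}, the number $\alpha$ is power-stable and its degree is the size of the orbit of $c$. By \eqref{eqn:selmer} its height is at most $6t/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Let $n$ be so large that $t:=(n!)^{1/(mn)}$ is at least $4$, and let $\alpha$ be given by Theorem \ref{thm:sharp}(2). It is a power-stable unit of degree $d\geq t^n\geq4^n$, so it is not a root of unity, and we obtain infinitely many such units as $n$ varies. We have
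\begin{align*}
D(\alpha)\leq n!=t^{mn}\leq d^m\qquad\text{and}\qquad h(\alpha)\leq\frac{6t}{\sqrt n}\leq6n^{\frac1m-\frac12}.
\end{align*}
Finally, from $4^n\leq d\leq n!$ we get $\log d\leq n\log n\leq n\log\log d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
(1) Write $n=k^r$ with $k\geq3$ odd and let $\Theta$ be the set of roots of $X^n-X-1$. Choose a bijection
\begin{align*}
(c_1,\dots,c_r):\Theta\longrightarrow\left\{-\tfrac{k-1}{2},\dots,\tfrac{k-1}{2}\right\}^r.
\end{align*}
The vectors $c_j$ are balanced and linearly independent, they lie in a single $S_n$-orbit, and their common stabiliser is trivial. By Proposition \ref{prop:degree}, the conjugate units $u(c_j)$ are multiplicatively independent and form a power-stable tuple that generates $\Q(\Theta)$. Since $\|c_j\|\leq k\sqrt n/2$, by \eqref{eqn:selmer} their height is at most $k/\sqrt n$.

(2) We may assume that $K$ is Galois over $\Q$, say of degree $s$. Let $n\geq\max(7,2r+1)$ and $\Theta$ be as in Proposition \ref{prop:galois}, and let $L=\Q(\Theta)$ and $k=\lceil n^{1/r}\rceil$. As $n$ is odd, there is a set $A\subseteq\{-k,\dots,k\}^r$ with $n$ elements that contains the standard basis and satisfies $A=-A$. Choose a map
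\begin{align*}
(c_1,\dots,c_r):\Theta\longrightarrow\Z^r
\end{align*}
that sends $\Theta_b$ bijectively onto $bA=\{bx\mid x\in A\}$ for $b=1,\dots,s$. The $c_j$ are balanced and linearly independent.

If $\sigma\in\Gal(L\mid\Q)$ fixes every $c_j$ and maps $\Theta_b$ to $\Theta_{b'}$, then $bA=b'A$, so $b=b'$. Since our map is injective on each block, it follows that $\sigma=1$. By Proposition \ref{prop:degree}, the units $u_j=u(c_j)$ are multiplicatively independent and form a power-stable tuple that generates $L$.

We have $\|c_j\|\leq sk\sqrt{sn}$, so Proposition \ref{prop:upper} gives
\begin{align*}
h(u_j)\leq\frac{k}{2}\left(\frac{s^3C_K}{n-1}\right)^{1/2}\leq(2s^3C_K)^{1/2}\,n^{\frac1r-\frac12}.
\end{align*}
Finally, $e^n\leq[L:\Q]=s\,(n!)^s\leq n^{2sn}$, so $\log[L:\Q]\leq2sn\log\log[L:\Q]$.
\end{proof}

\begin{rem}
\label{rem:threshold}
Let $U$ be as in Theorem \ref{thm:sharp}, with $n\geq44$. Taking $t=\sqrt{n/e}$ we see that every $\alpha\in U$ of degree at least $\sqrt{n!}$ has height greater than $1/200$. This applies to at least one of any two elements of $U$ that generate the Galois closure of $\Q(\theta)$.

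It also applies to every $\alpha\in U$ of infinite order with $D(\alpha)\leq d(\alpha)^2$. Indeed, write $\alpha=u(c)$, where $c$ is not constant. Some even permutation moves $c$, so by Lemma \ref{lem:relations} it moves $\alpha$. As every non-trivial normal subgroup of $S_n$ contains the alternating group, we have $D(\alpha)=n!$. Hence the conditions $m>2$ and $r\geq3$ cannot be weakened within the groups $U$.
\end{rem}

\begin{rem}
\label{rem:AM}
The heights in Theorems \ref{thm:almost} and \ref{thm:tuples} could not decay like a power of the degree. This follows from the method of \cite{am}, as we now recall.

Let $(u_1,\dots,u_r)$ be a power-stable tuple of numbers of infinite order, and let $G$ be the Galois group of the field generated by all their conjugates. These conjugates generate a multiplicative group of some rank $\rho$. By power-stability $G$ acts faithfully on its quotient by torsion, so $G$ embeds in $\mathrm{GL}_\rho(\Z)$. Therefore $\rho$ tends to infinity with $\#G$.

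By \cite{ad}, for every $l\geq1$ there are positive constants $c(l)$ and $\kappa(l)$ such that any $l$ multiplicatively independent elements of a number field of degree $D$ have heights with product at least $c(l)D^{-1}(\log3D)^{-\kappa(l)}$. We take $l>1/\varepsilon$, and we use Northcott's theorem when $\rho<l$, in which case $\#G$ is bounded. This gives
\begin{align*}
\max_jh(u_j)\geq c(\varepsilon)\,(\#G)^{-\varepsilon}.
\end{align*}
\end{rem}

\begin{thebibliography}{99}

\bibitem{amoroso}
F.~Amoroso, \emph{Mahler measure on Galois extensions}, Int. J. Number Theory \textbf{14} (2018), 1605--1617.

\bibitem{ad}
F.~Amoroso and S.~David, \emph{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{adv}
F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

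\bibitem{am}
F.~Amoroso and D.~Masser, \emph{Lower bounds for the height in Galois extensions}, Bull. London Math. Soc. \textbf{48} (2016), 1008--1012.

\bibitem{hoeffding}
W.~Hoeffding, \emph{A combinatorial central limit theorem}, Ann. Math. Statist. \textbf{22} (1951), 558--566.

\bibitem{jenvrin}
J.~Jenvrin, \emph{On the height of some generators of Galois extensions with big Galois group}, preprint (2024).

\bibitem{jt}
P.~K. Jha and R.~Thangadurai, \emph{Heights in algebraic extensions of bounded root discriminant}, preprint (2026), arXiv:2612.33963.

\bibitem{osada}
H.~Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987), 230--238.

\bibitem{selmer}
E.~S. Selmer, \emph{On the irreducibility of certain trinomials}, Math. Scand. \textbf{4} (1956), 287--302.

\bibitem{smyth71}
C.~J. Smyth, \emph{On the product of the conjugates outside the unit circle of an algebraic integer}, Bull. London Math. Soc. \textbf{3} (1971), 169--175.

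\bibitem{smyth86}
C.~J. Smyth, \emph{Additive and multiplicative relations connecting conjugate algebraic numbers}, J. Number Theory \textbf{23} (1986), 243--254.

\end{thebibliography}

\end{document}
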